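\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{sakuma}{Sakuma's theorem}

\newcommand\pf{\noindent{\em Proof.}~~}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\cV{\mathcal{V}}
\newcommand\Aut{{\rm Aut}}
\newcommand\ad{{\rm ad}}
\newcommand\gen[1]{\langle{#1}\rangle}

\title{The Majorana Algebra of $U_3(5)$ from the Fusion Rules Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The axes of a subgroup $U_3(5)$ of the Monster generate a $798$-dimensional subalgebra of the Conway--Griess--Norton algebra. Brouwer and Ivanov characterised it as the only Majorana representation of $U_3(5)$ obeying an additional axiom (M8). We remove (M8), the Norton inequality and the inner product itself. Over any field of characteristic zero, an axial algebra of Monster type $(\frac14,\frac1{32})$ with Miyamoto group $U_3(5)$ is this algebra, apart from a direct summand on which the group acts trivially. We also find its decomposition into irreducible modules.
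\end{abstract}

\section{The Monster, Majorana and axial algebras}

The Monster $M$ acts on a real commutative algebra $V_M$ of dimension $196\,884$, in which every $2A$-involution has an associated idempotent, its axis. A.~A.~Ivanov \cite{iv09} turned the properties of these idempotents into the axioms of Majorana theory. Hall, Rehren and Shpectorov \cite{hrs} isolated the axioms which involve only the product, and we begin with those.

\medskip\noindent
Let $V$ be a commutative algebra over a field $\F$ of characteristic zero. For a non-zero idempotent $a$, let $V_\mu=V_\mu^{(a)}$ be the $\mu$-eigenspace of $\ad(a)\colon y\mapsto ay$. We call $a$ an {\em axis} if
\begin{itemize}
\item[(A1)] $V=V_1\oplus V_0\oplus V_{1/4}\oplus V_{1/32}$;
\item[(A2)] the fusion rules hold: $V_1V_\mu\subseteq V_\mu$ and $V_0V_\mu\subseteq V_\mu$ for all $\mu$ (so $V_0V_1=0$), and
$$V_{1/4}V_{1/4}\subseteq V_1+V_0,\qquad V_{1/4}V_{1/32}\subseteq V_{1/32},\qquad V_{1/32}V_{1/32}\subseteq V_+:=V_1+V_0+V_{1/4};$$
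\item[(A3)] $V_1=\F a$.
\end{itemize}
The {\em Miyamoto involution} $\tau(a)$, which fixes $V_+$ and negates $V_{1/32}$, is an automorphism of $V$. If $\pi_a$ is the projection onto $V_{1/4}$, then $\sigma(a)=1-2\pi_a$ is an automorphism of $V_+$. The rules (A2) also give Seress's identity
\begin{equation}\label{seress}
a(xy)=x(ay)\qquad (x\in V_0,\ y\in V).
\end{equation}

\begin{defi}
An {\em axial representation} of a group $G$ is an algebra $V$ with a generating set $A$ of axes whose Miyamoto involutions generate $G$. It is a {\em Majorana representation} if $\F=\R$ and
\begin{itemize}
\item[{\rm (M1)}] $V$ has a positive-definite inner product with $(x,yz)=(xy,z)$ and $(a,a)=1$ for $a\in A$;
\item[{\rm (M2)}] the Norton inequality $(xx,yy)\ge(xy,xy)$ holds.
\end{itemize}
\end{defi}

\noindent
We always take $A$ to be $G$-invariant. An axis with $\tau(a)=1$ is a {\em Jordan axis}. Adding a direct summand generated by Jordan axes does not change $G$, so any uniqueness statement has to allow for such summands or exclude them.

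\medskip\noindent
The theorem of Sakuma \cite{sak07} was proved for Majorana algebras in \cite{ipss}. The following version, which needs no form, is due to Franchi, Mainardis and Shpectorov \cite{fms}.

\begin{sakuma}
Two distinct axes $a_0,a_1$ generate one of the Norton--Sakuma algebras $2A$, $2B$, $3A$, $3C$, $4A$, $4B$, $5A$, $6A$.
\end{sakuma}

\noindent
If $n$ is the number in the name of the algebra, it contains distinct axes $a_i$, $i\in\mathbb{Z}/n$, and $\tau(a_j)$ maps $a_i$ to $a_{2j-i}$. We have $a_0a_1=0$ in type $2B$ and $a_0a_2=0$ in type $4A$. Table~1 gives the other five types that we need. It is read off from \cite[Table~2]{bi22}, with the $3A$- and $5A$-axes rescaled as $u=\frac{45}{32}u_\rho$ and $w=2^7w_\rho$. Its last column applies under (M1).

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $a_0a_1$ & $\pi_{a_0}(a_1)$ & $256(a_0,a_1)$\\
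\hline
$2A$ & $\frac18(a_0+a_1-z)$ & $\frac12(a_1-z)$ & 32\\
$3A$ & $\frac1{64}(4a_0+4a_1+2a_{-1}-3u)$ & $-\frac3{16}\beta$ & 13\\
$4B$ & $\frac1{64}(a_0+a_1-a_{-1}-a_2+z)$ & $\frac1{16}(z-a_2)$ & 4\\
$5A$ & $\frac1{128}(3a_0+3a_1-a_{-1}-a_2-a_{-2}+w)$ & $\frac1{32}(w+a_1+a_{-1}-a_2-a_{-2})$ & 6\\
$6A$ & $\frac1{64}(a_0+a_1-a_{-1}-a_2-a_{-2}-a_3+z+u)$ & $\frac1{16}(\beta+z-a_3)$ & 5\\
\hline
\end{tabular}

\vspace{0.3cm}
Table 1. Five Norton--Sakuma algebras.
\end{center}

\noindent
In type $2A$, the map $\sigma(a_0)$ interchanges $a_1$ and $z$. In type $3A$, the vectors
$$\beta=u-(a_1+a_{-1})-\tfrac14a_0\quad\text{and}\quad\alpha=u+\tfrac53(a_1+a_{-1})-\tfrac{25}{48}a_0$$
are $\frac14$- and $0$-eigenvectors of $a_0$. Moreover $u^2\in\F u$, and $256(u,a_i)=90$ under (M1). In type $5A$ we have $\pi_{a_0}(a_2)=-\pi_{a_0}(a_1)$. In types $4B$ and $6A$, each triple $a_i,a_{i+n/2},z$ spans a $2A$-algebra. The two $3A$-subalgebras of a $6A$-algebra have the same vector $u$, and $zu=0$. The vector $\beta$ in the last row of the table belongs to the $3A$-subalgebra containing $a_0$.

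\medskip\noindent
Most classifications of Majorana representations impose a further axiom (M8). It says that the vectors $z$ are axes, and that the $3A$-, $4A$- and $5A$-axes depend only on the element $\tau(a_0)\tau(a_1)$. Conditions of this kind are assumed, for example, in \cite{iv11} and \cite{pw}, and there are axial algebras which violate them \cite{ms20}. It is also open whether every algebra generated by axes has an associating form \cite[Problem~5.4]{gs26}.

The Monster has a subgroup $U_3(5)$ whose $525$ involutions are of class $2A$. Brouwer and Ivanov \cite{bi22} proved that their axes generate a real subalgebra of dimension $798$. They also proved that this is the only Majorana representation of $U_3(5)$ satisfying (M8), with axes indexed by the involutions. Let $\cV$ be the $\Q$-subalgebra of $V_M$ generated by these axes. We show that the fusion rules already force this algebra.

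\begin{main}\label{main1}
Let $V$ be an axial representation of $U_3(5)$ over a field $\F$ of characteristic zero. Then $V$ is a direct sum of ideals $V'\oplus J$, where $J$ is generated by the Jordan axes in $A$ and $V'$ by the other axes in $A$. There is an isomorphism $V'\cong\F\otimes\cV$ matching the axes. The algebra $V'$ is simple of dimension $798$, and its character is
$$1+21+28_a+28_b+28_c+84+105+125+3\times126.$$
\end{main}

\begin{main}\label{main2}
Up to summands generated by Jordan axes, $U_3(5)$ has exactly one Majorana representation. Neither {\rm (M8)} nor {\rm (M2)} has to be assumed.
\end{main}

\noindent
Apart from Sakuma's theorem, two computer results are quoted. The first is the dimension $798$ from \cite{bi22}, used only as a lower bound for the subalgebra of $V_M$. The second is the universal algebra for $A_6$ found by McInroy and Shpectorov \cite{ms20}. It enters only in Lemma~\ref{pas}, and only when (M1) is not available, so Theorem~\ref{main2} does not depend on it.

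\section{On the group $U_3(5)$}

Put $G=U_3(5)$. The facts below come from \cite{atlas}, from \cite[\S10.19]{bm22}, or directly from the Hermitian space $\F_{25}^3$. We write $h(x,y)=\sum x_i\bar y_i$ for its form, $\nu(\xi)=\xi\bar\xi$ for the norm, and $\omega$ for a primitive cube root of unity.

\begin{itemize}
\item[(P1)] The maximal subgroups of $G$ are $A_7$ (three classes), $M_{10}$ (three classes), $5^{1+2}{:}8$ and $2.S_5$. The group $PGU_3(5)$ permutes each triple of classes cyclically.

\item[(P2)] The involutions form one class $T$. They are the reflections in the $525$ non-isotropic points, with which we identify them. Put $q(s,t)=\nu(h(s,t))/(h(s,s)h(t,t))\in\F_5$. For $s\ne t$, the order of $st$ is $2,5,6,4,3$ according as $q(s,t)=0,1,2,3,4$, and $\Aut(G)$ is transitive on the ordered pairs of each kind.

Suppose $q(s,t)\in\{1,2\}$ and the vectors are scaled so that $h(s,t)\in\F_5$. Then the non-central involutions of $\gen{s,t}$ are the non-isotropic points in the $\F_5$-span of $s$ and $t$. Every subgroup $D\cong D_{10}$ is centralised by a group $Z$ of transvections of order $5$. Each element of $Z\times O_5(D)$ outside $Z$ is conjugate to an element of $D$.

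\item[(P3)] The four-groups $E=\{1,t_1,t_2,t_3\}$ are the orthogonal frames $\{e_1,e_2,e_3\}$, which we take orthonormal. We have $C_G(E)=E\times\rho$ with $\rho=\gen{{\rm diag}(1,\omega,\omega^2)}$. This identifies the frames with the set $R$ of the $1750$ subgroups of order $3$, and $C_G(\rho)\cong\rho\times A_4$.

The normaliser $N(\rho)\cong(S_3\times S_4)^+$ is generated by the $18$ involutions $e_i+\zeta e_j$, $\zeta^6=1$, which invert $\rho$. These lie in three subgroups $D_{12}$ containing $\rho$, six in each.

The {\em type} of $s\in T$ is the triple of values $q(s,t_i)$. Its sum is $1$, so up to order it is one of
$$100,\quad 033,\quad 024,\quad 222,\quad 411,\quad 344,\quad 123.$$
The normaliser of $\rho$ in $PGU_3(5)$ is transitive on the points of each type.

\item[(P4)] A Sylow $3$-subgroup $P\cong3^2$ has normaliser $3^2{:}Q_8$ in $G$ and $3^2{:}SL_2(3)$ in $PGU_3(5)$. It lies in a unique subgroup $H\cong3^2{:}2$, and $H$ lies in an $A_6$. The nine involutions and twelve subgroups $S_3$ of $H$ form an affine plane, whose directions are the four members of $R$ in $P$. The three lines of direction $\rho$ lie one in each $D_{12}$ of (P3).

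If $P$ is generated by $\rho$ and the cyclic shift of coordinates, its other three frames consist of the nine points $(1,\omega^i,\omega^j)$.

\item[(P5)] Each class of subgroups $A_7$ is the vertex set of a Hoffman--Singleton graph $\Gamma$, with edge stabiliser $M_{10}$. The eigenvalues $7,2,-3$ afford the characters $1,28,21$, and the three graphs give $28_a,28_b,28_c$.

Each $\rho\in R$ acts as a $3$-cycle on the neighbours of exactly one vertex $c(\rho)$. The group $P$ fixes a unique edge $xy$. Two of its subgroups have $c(\rho)=x$ and move complementary triples among the six other neighbours of $x$. The other two do the same at $y$.

An $A_7$ from a different class acts on $\Gamma$ as on the $35$ triples of a $7$-set together with $15$ Fano planes. A triple is adjacent to the triples disjoint from it and to the planes having it as a line.

\item[(P6)] Table~2 gives multiplicities in three permutation characters. Here $126$ is the rational character of that degree, and the first two rows are complete. For the last two rows, note that $N(\rho)$ has $21,26,18,6$ elements of orders $2,3,4,6$, and $N_G(P)$ has $9,8,54$ elements of orders $2,3,4$.
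\end{itemize}

\begin{center}
\begin{tabular}{c|cccccccc}
 & $1$ & $21$ & each $28$ & $84$ & $105$ & $125$ & $126$ & each $144$\\
\hline
$T$ & 1&0&1&1&1&1&1&0\\
$R$ & 1&3&2&1&1&3&3&2\\
Sylow $3$-subgroups & 1&2&1&1&2&3&1&2\\
\end{tabular}

\vspace{0.3cm}
Table 2. Permutation characters of $U_3(5)$.
\end{center}

\section{Shape}

Let $V$ be an axial representation of $G$. Since $T$ is a single class, each $t\in T$ is the Miyamoto involution of some axis in $A$.

\begin{lem}\label{twin}
For each $t\in T$, there is only one axis $a_t$ of $V$ with $\tau(a_t)=t$.
\end{lem}

\pf Fix an axis $a_0$ whose involution $s$ is such that $st$ has order $5$. Let $a_1$ be any axis with $\tau(a_1)=t$. In the algebra they generate, $st$ maps $a_i$ to $a_{i+2}$. It does not fix $a_0$, because it does not centralise $s$. Hence $n=5$, and $a_1=a_6$ is the image of $a_0$ under $(st)^3$.~\qed

\medskip\noindent
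The first part of the next lemma is argued as in \cite{bi22}. The second part is a direct proof for one of the small configurations treated by computer in \cite{kms}.

\begin{lem}\label{shape}
If $st$ has order $2,3,4,5,6$, then $a_s$ and $a_t$ generate an algebra of type $2A$, $3A$, $4B$, $5A$, $6A$, respectively. When the order is even, $z$ is the axis of the involution in $\gen{st}$.
\end{lem}

\pf By Lemma~\ref{twin}, $n$ is the order of $st$. By (P2), a pair with $n=2$ or $3$ is a pair of non-central involutions in some $D_{12}$, so it has type $2A$ or $3A$. Thus $2B$ does not occur, and therefore neither does $4A$.

Every commuting pair is a pair of non-central involutions in some $D_8$. So it suffices to identify $z$ in a $4B$-algebra with axes $a_0,\dots,a_3$. Let $a$ be the axis of the central involution of the $D_8$. It generates a $2A$-algebra with each $a_i$. The vectors $b_i=\sigma(a)a_i$ are axes of $V_+^{(a)}$. On this subalgebra $\tau(b_i)=\tau(a_i)$, because $\tau(a_i)$ fixes $a$ and so commutes with $\sigma(a)$.

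Let each of $x,y$ stand for $a$ or $b$. Then $x_0$ and $y_1$ generate an algebra with $n=4$ and axes $x_0,y_1,x_2,y_3$. It has type $4B$, since $x_0x_2\ne0$. Its fifth basis vector is
$$x_0+x_2-8x_0x_2=y_1+y_3-8y_1y_3.$$
Varying $x$ and $y$ one at a time shows that this vector is $z$ in all four cases. With $k_i=a_i+b_i$, Table~1 now gives
$$k_0k_1=\tfrac1{32}(k_0-k_2+k_1-k_3)+\tfrac1{16}z,\qquad ak_i=\tfrac14a.$$
The vectors $k_i-\frac14a$ lie in $V_0^{(a)}$. Hence so does $(k_0-\frac14a)(k_1-\frac14a)=k_0k_1-\frac1{16}a$. Multiplying by $a$ gives $az=a$. But $z=\sigma(a_0)a_2$ is an axis of $V_+^{(a_0)}$, and this subalgebra contains $a$. So $a=z$ by (A3).~\qed

\section{Subrepresentations and relations}

We first establish the Pasechnik relation of \cite{iv11}. Its usual form takes for granted that parallel lines of $H$ have the same $3A$-axis. We prove a version which does not.

\begin{lem}\label{pas}
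Let $t$ be an involution in $H\cong3^2{:}2$, and let $u_1,\dots,u_4$ be the $3A$-axes of the four lines through $t$. Then
$$u_1+u_2+u_3+u_4=\sum_{s\in H\cap T}a_s.$$
\end{lem}

\pf Let $\beta_1,\dots,\beta_4$ be the vectors $\beta$ of the four lines, taken with $a_0=a_t$. The assertion is that $\sum\beta_i=0$.

{\em Suppose first that} (M1) {\em holds}, and multiply the inner product by $256$. In a $3A$-algebra put $p=a_1+a_{-1}$, so that $\beta=-\frac83\pi_{a_0}(p)$. Since $\pi_{a_0}$ is self-adjoint,
\begin{equation}\label{adj}
(\beta,y)=-\tfrac83\,(p,\pi_{a_0}y)\qquad(y\in V).
\end{equation}
In particular $(\beta,\beta)=-\frac83\left(180-538-\frac{13}2\right)=972$.

By (P4), all ordered pairs of lines through $t$ are equivalent under $\Aut(G)$. The calculation below uses only the configuration of involutions, so one pair is enough. Inside $A_7$ take
$$t=(12)(45),\qquad t'=(12)(67),\qquad r=(37)(46).$$
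Let $\beta$ and $\gamma$ belong to $\gen{t,(123)}$ and $\gen{t,(456)}$, with $a_0=a_t$. Let $\beta'$ belong to $\gen{t',(123)}$, with $a_0=a_{t'}$. The groups for $\beta$ and $\beta'$ lie in one $D_{12}$, so they have the same $3A$-axis $u$.

The product $rt'$ has order $4$, so $16\pi_{a_{t'}}(a_r)=a_{(34)(67)}-a_{(12)(34)}$. By (\ref{adj}),
$$(\beta',a_r)=-\tfrac16\cdot2(13-4)=-3.$$
The definitions of $\beta'$ and $\beta$ then give
$$(u,a_r)=-3+2\cdot6+\tfrac44=10,\qquad(\beta,a_r)=10-2\cdot13-\tfrac54=-\tfrac{69}4.$$
The product $rt$ has order $6$, so $16\pi_{a_t}(a_r)=\gamma+d$, where $d=a_{(12)(37)}-a_{(37)(45)}$ is a $\frac14$-eigenvector of $a_t$. By (\ref{adj}), $(\beta,d)=-\frac83\cdot2(4-13)=48$. Therefore
$$(\beta,\gamma)=16(\beta,a_r)-48=-324.$$
The squared length of $\sum\beta_i$ is $4\cdot972-12\cdot324=0$, as required.

{\em In general}, choose a subgroup $A_6$ containing $H$. We use the following entry from the table of results in \cite{ms20}. The universal axial algebra over $\Q$ for $A_6$ acting on its $45$ involutions, with shape $4B\,3A\,3A$, has dimension $76$. Universality is among algebras satisfying (A1) and (A2); no form and no part of (M8) is assumed. By Lemma~\ref{shape}, the $\Q$-subalgebra of $V$ generated by our $45$ axes is a quotient of it. So is the corresponding subalgebra of $\cV$, which has dimension $76$ by \cite{iv11} and is therefore the universal algebra. The relation holds in $\cV$ by the first part of the proof, and hence it holds in $V$.~\qed

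\medskip\noindent
Later we compare two representations inside their direct sum, where (A3) may fail. So we work in a slightly wider class.

\begin{defi}
A {\em model} is a commutative $\F$-algebra with an action of $G$, generated by idempotents $a_t$ $(t\in T)$ such that $a_t^g=a_{t^g}$, each $a_t$ satisfies {\rm (A1)} and {\rm (A2)} with $\tau(a_t)=t$, and the conclusions of Lemmas~\ref{shape} and~\ref{pas} hold.
\end{defi}

\noindent
Until the end of Section~6, $V$ is a model. Let $X$ be the span of the $a_t$, and let $W$ be the span of $X$ and all the $3A$-axes.

\begin{cor}\label{3A}
The $3A$-axis of a subgroup $S_3$ depends only on its subgroup $\rho$ of order $3$. Denoting it by $u_\rho$, we have $\sum_{\rho<P}u_\rho\in X$ for every Sylow $3$-subgroup $P$.
\end{cor}

\pf Sum the relation of Lemma~\ref{pas} over the three points of a line $\ell$ of $H$. The $3A$-axis of $\ell$ occurs three times, and that of each line not parallel to $\ell$ occurs once. So the $3A$-axis of $\ell$ depends only on its direction. By (P4), the three subgroups $D_{12}$ containing $\rho$ have the same $3A$-axis.~\qed

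\medskip\noindent
Let $E=\{1,t_1,t_2,t_3\}$ be a four-group, and let $Y$ be the span of the three axes $a_{t_i}$. On the fixed subalgebra $V^E$, the automorphism $\sigma_i=\sigma(a_{t_i})$ interchanges the other two axes. Hence
\begin{equation}\label{S3}
\sigma_i\sigma_j\sigma_i=\sigma_k\qquad\text{whenever }\{i,j,k\}=\{1,2,3\},
\end{equation}
and the $\sigma_i$ generate a group $S_3$ preserving $Y$. We write $[s]$ for the sum of the axes in the $E$-orbit of $a_s$. From (\ref{S3}) we obtain a form of Norton's relation for $5A$-axes (compare \cite{nor96,is12}).

\begin{lem}\label{norton}
In a subgroup $S_5$ of $G$, let $t_1=(12)(34)$, $t_2=(12)$ and $t_3=(34)$. Let $w$ be the $5A$-axis of the pair $t_1$, $(13)(45)$, and write $u_{ijk}$ for the $3A$-axis of $\gen{(ijk)}$. Then
$$w+w^{t_2}\equiv2(u_{123}+u_{124}-u_{134}-u_{234}+u_{345}-u_{125})\pmod X.$$
\end{lem}

\pf Put $x=[(13)]$, $y=[(13)(45)]$ and
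\begin{align*}
B_2&=u_{123}+u_{124}-x,&C_2&=u_{345}-[(12)(35)],&D_2&=[(12)(35)]-[(35)],\\
B_3&=u_{134}+u_{234}-x,&C_3&=u_{125}-[(34)(15)],&D_3&=[(34)(15)]-[(15)].
\end{align*}
Modulo $Y$, Table~1 and the equation $zu=0$ give
\begin{gather*}
\sigma_1x=x,\qquad\sigma_2x=x+\tfrac34B_2,\qquad\sigma_3x=x+\tfrac34B_3,\\
\sigma_2y=y-\tfrac14(B_2-D_2),\qquad\sigma_3y=y-\tfrac14D_3,\\
\sigma_2D_3=-C_3,\qquad\sigma_3D_2=-C_2,\qquad\sigma_3C_3=C_3+D_3.
\end{gather*}
By (\ref{S3}), $\sigma_3\sigma_2x=\sigma_2\sigma_1x=\sigma_2x$, which says that $\sigma_3B_2=B_2-B_3$. Therefore
$$\sigma_1y=\sigma_3\sigma_2\sigma_3y=\sigma_3\left(y-\tfrac14(B_2-D_2-C_3)\right)=y-\tfrac14(B_2-B_3+C_2-C_3).$$
On the other hand, the $5A$ row of Table~1 gives $\sigma_1y\equiv-\frac18(w+w^{t_2})\pmod X$.~\qed

\section{$2$-closure}

In this section we prove that $V=W$. The following observation is used twice. If a perfect group is generated by elements which fix or negate a vector, and one of them negates it, then the vector is zero.

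\begin{lem}\label{5A}
Every $5A$-axis lies in $W$. Consequently $XX\subseteq W$.
\end{lem}

\pf By (P2), every $5A$-axis arises as the vector $w$ of Lemma~\ref{norton} for some $S_5$. Its image in $V/W$ is negated by $t_2$. It is fixed by the corresponding subgroup $D\cong D_{10}$, and by the group $Z$ centralising $D$. Now $\gen{D,t_2}=S_5$, so $\gen{D,t_2,Z}$ is insoluble of order divisible by $25$. By (P1) it is $G$. Hence the image of $w$ is zero.~\qed

\begin{lem}\label{comm}
If $t,t'$ are distinct commuting involutions, then $a_t(a_{t'}X)\subseteq W$.
\end{lem}

\pf Let $E=\gen{t,t'}$ and let $y\in X$ be an eigenvector for $E$. If $t'$ negates $y$, then $a_{t'}y=\frac1{32}y$. If $t$ negates $y$, then $a_t(a_{t'}y)=\frac1{32}a_{t'}y$. Both cases follow from Lemma~\ref{5A}, so we may take $y\in X^E$.

Consider the vectors of $V^E$ whose $1$-components with respect to all three $a_{t_i}$ lie in $Y$. They form a subspace which contains $X^E$ and is invariant under the $\sigma_i$. On it, $\ad(a_{t_i})\equiv\frac18(1-\sigma_i)$ modulo $Y$. So it suffices to show that $\gen{\sigma_1,\sigma_2,\sigma_3}$ maps $X^E$ into $W$.

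We know that $\sigma_jX^E\subseteq W$ for all $j$. For any fixed $i$, every element of the group has the form $\sigma_j$ or $\sigma_j\sigma_i$. It is therefore enough to span $X^E$ by vectors $x$ such that $\sigma_ix\in X$ for some $i$. By Table~1, $[s]$ is such a vector when the type of $s$ contains $0$ or $3$. This leaves the types $222$ and $411$.

Let $s_0=(x_1,x_2,x_3)$ with all $\nu(x_i)=1$, and let $s_i$ be obtained from $s_0$ by doubling $x_i$. All the remaining points arise in this way. Let $\{i,j,k\}=\{1,2,3\}$. By (P2), the involutions occurring in $[s_j]+[s_k]$, together with $t_i$, are those of two subgroups $D_{10}$. So $\sigma_i$ fixes $[s_j]+[s_k]$. Also $s_i$ lies in $\gen{t_i,s_0}\cong D_{12}$, so the terms $\beta$ cancel in $\sigma_i(3[s_0]+[s_i])$, and this vector lies in $X$. These vectors span $[s_0],\dots,[s_3]$.~\qed

\begin{lem}\label{XW}
$XW\subseteq W$.
\end{lem}

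\pf We must show that $a_tu_\rho\in W$ for $t\in T$ and $\rho\in R$. Write $t=(x_1,x_2,x_3)$ in the frame of $\rho$. Modulo $X$, the vector $u_\rho$ is a non-zero multiple of $a_ra_s$ whenever $rs$ generates $\rho$.

Suppose that $\nu(x_i)=\nu(x_j)$ for some $i\ne j$. Then $t$ is perpendicular to some point $e_i+\zeta e_j$. This involution inverts $\rho$, and Lemma~\ref{comm} applies. Only the types $123$ and $024$ remain.

For type $123$, by (P3) we may assume that $\nu(x_i)=i$ and $x_2\bar x_3=-1$. Put $r=(0,1,\omega)$ and $s=(0,1,\omega^2)$, so that $rs$ generates $\rho$. Then $q(t,r)=q(t,s)=3$. Moreover
$$h(r,s^t)=h(r,s)-2h(r,t)h(t,s)=2-\omega,$$
so $q(r,s^t)=3$ as well. Thus $a_ta_r$ and $a_{s^t}a_r$ lie in $X$. With $t'=(st)^2$, Table~1 shows that
$$x=a_s+a_{s^t}-\tfrac14a_{t'}$$
is a $0$-eigenvector of $a_t$. By (\ref{seress}), $a_t(xa_r)=x(a_ta_r)\in W$. We also have $a_t(a_{s^t}a_r)\in W$ by Lemma~\ref{5A}, and $a_t(a_{t'}a_r)\in W$ by Lemma~\ref{comm}. Hence $a_t(a_sa_r)\in W$.

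For type $024$, we have $t=(0,x_2,x_3)$ with $\nu(x_2)\ne\nu(x_3)$. This point is perpendicular to none of the points $(1,\omega^i,\omega^j)$. So its types with respect to the other three frames in (P4) have already been treated. Corollary~\ref{3A} finishes the proof.~\qed

\medskip\noindent
The last step starts from the resurrection principle of \cite{ipss}.

\begin{lem}\label{closed}
$V=W$.
\end{lem}

\pf By Lemma~\ref{XW}, it remains to show that $u_\rho u_{\rho'}\in W$ for $\rho\ne\rho'$. Let $t$ invert $\rho$. The operator $\ad(a_t)$ preserves $W$ and is diagonalisable on both $W$ and $V/W$. In the $3A$-algebra of $\gen{t,\rho}$ we have $u_\rho\equiv\alpha\equiv\beta\pmod X$. Hence
$$u_\rho y\equiv\alpha y\equiv\beta y\pmod W\qquad(y\in W).$$
If $y$ is a $1$-, $0$- or $\frac14$-eigenvector of $a_t$, then by (A2) the vectors $\alpha y$ and $\beta y$ involve disjoint sets of eigenvalues. So $u_\rho y\in W$. In particular $u_\rho(u_{\rho'}+u_{\rho'}^t)\in W$, which means that $t$ negates the image of $u_\rho u_{\rho'}$ in $V/W$.

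By symmetry, the same holds for every involution inverting $\rho'$. All these involutions generate $L=\gen{N(\rho),N(\rho')}$, which properly contains $N(\rho)$. By (P1), the only maximal subgroups containing $N(\rho)$ are isomorphic to $A_7$, and $N(\rho)$ is maximal in them. So $L$ is $A_7$ or $G$. It is perfect, and the image of $u_\rho u_{\rho'}$ is zero.~\qed

\section{An upper bound}

For a function $\phi$ on $R$, define a function on the Sylow $3$-subgroups by $(S\phi)(P)=\sum_{\rho<P}\phi(\rho)$. Let $K=\ker S$; this space is defined over $\Q$. By Corollary~\ref{3A} and Lemma~\ref{closed}, the dual of $V/X$ embeds in $K$, taken with coefficients in $\F$. We extend scalars where necessary.

\medskip\noindent
For an eigenvector $f$ of one of the graphs $\Gamma$, with eigenvalue $\theta\in\{2,-3\}$, put $\phi_f(\rho)=f(c(\rho))$. Let $\psi_f(\rho)$ be the sum of $f$ over the three neighbours of $c(\rho)$ moved by $\rho$. If $P$ fixes the edge $xy$, then (P5) gives
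\begin{equation}\label{edge}
(S\phi_f)(P)=2\,(f(x)+f(y)),\qquad(S\psi_f)(P)=(\theta-1)(f(x)+f(y)).
\end{equation}

\begin{lem}\label{K}
The character of $K$ is $21+28_a+28_b+28_c+2\times126$.
\end{lem}

\pf Comparing the last two rows of Table~2 shows that $K$ contains these constituents, of total degree $357$. We exclude all others in three steps.

(i) Fix $\rho$. Let $R_1$ be the set of the $12$ other members of $R$ which commute with $\rho$. Each $\rho_1\in R_1$ commutes with nine members of $R$ which do not commute with $\rho$. Such a member generates with $\rho$ a non-abelian subgroup of $C_G(\rho_1)$, whose derived subgroup is the four-group belonging to $\rho_1$. So it determines $\rho_1$, and we obtain a set $R_2$ of $108$ distinct subgroups.

Each member of $R$ lies in four Sylow subgroups. Hence, for real $\phi\in K$,
$$\sum_{R_1}\phi=-4\phi(\rho),\qquad\sum_{R_2}\phi=-3\sum_{R_1}\phi=12\phi(\rho).$$
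By the Cauchy--Schwarz inequality,
$$\|\phi\|^2\ge\left(1+\tfrac{16}{12}+\tfrac{144}{108}\right)\phi(\rho)^2=\tfrac{11}3\,\phi(\rho)^2.$$
Take for $\phi$ the orthogonal projection onto $K$ of the indicator function of $\rho$. By transitivity, $\|\phi\|^2=\phi(\rho)=\dim K/1750$. So $\dim K\le477$, and any further constituent has degree at most $120$.

(ii) Let $\Delta$ be the adjacency operator of the commuting graph on $R$. It acts on $K$ as $-4$. The set $R_1$ splits into three $N(\rho)$-orbits, one for each subgroup $A_4$ of $C_G(\rho)$, and ${\rm diag}(1,1,\omega)$ permutes them cyclically. Thus $\Delta=\Delta_1+\Delta_2+\Delta_3$, where the $\Delta_i$ are $G$-invariant integer matrices permuted cyclically by $PGU_3(5)$.

The constituents $1$, $84$ and $105$ occur once in the permutation module and are invariant under $PGU_3(5)$. So on each of them the three $\Delta_i$ act as the same scalar, which is an algebraic integer. It cannot be $-\frac43$. Hence these constituents do not occur in $K$.

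(iii) Since $\Gamma$ is connected and not bipartite, (\ref{edge}) shows that $S\phi_f\ne0$ for $f\ne0$. So each $28$ occurs in the image of $S$, and therefore only once in $K$.

For each of the three graphs, the image also contains a copy of $21$ whose functions depend only on the edge fixed by $P$. View these as functions on $G/N_G(P)$. If two of the copies were equal, their functions would be constant on the cosets of two distinct maximal subgroups $M_{10}$, and hence constant. So $21$ occurs at least twice in the image, and only once in $K$.~\qed

\medskip\noindent
The next lemma plays the part of the Faradzev relations in \cite{iv11,bi22}.

\begin{lem}\label{28}
The module $V/X$ has no constituent of degree $28$.
\end{lem}

\pf Suppose that $V/X$ involves the character $28$ of a graph $\Gamma$. Take an $A_7$ from a different class, and describe $\Gamma$ by triples and Fano planes as in (P5). Let $\epsilon_i$ be the function on triples which indicates whether $i$ belongs to the triple. Define
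$$f=(\epsilon_1-\epsilon_3)(\epsilon_2-\epsilon_5)\ \text{ on triples},\qquad f=0\ \text{ on planes}.$$
The sum of $\epsilon_i\epsilon_j$ over the triples disjoint from a given triple is $2(1-\epsilon_i)(1-\epsilon_j)$. Its sum over the lines of a plane is $1$. So $f$ is an eigenvector with eigenvalue $2$, and $\phi=\phi_f-2\psi_f$ lies in $K$ by (\ref{edge}).

A $3$-cycle $(ijk)$ fixes the triple $\{i,j,k\}$ and moves the three planes adjacent to it. Hence $\phi(\gen{(ijk)})=f(\{i,j,k\})$. In particular $\phi\neq0$, and it lies in the unique copy of this $28$ in $K$. By our supposition, there is a linear functional $\lambda$ on $V/X$ with $\lambda(u_\rho)=\phi(\rho)$, generating a module with character $28$.

Apply Lemma~\ref{norton} to the subgroup $S_5$ of $A_7$ preserving $\{1,\dots,5\}$. The vector $w$ is fixed by the group $Z\times O_5(D)$ of order $25$. A $5$-cycle fixes no vertex of $\Gamma$. So the character $28$ takes the value $-2$ on the twenty elements of this group outside $Z$, while it takes the value $3$ on transvections. Since $28+4\cdot3-20\cdot2=0$, the group has no fixed vector in this module. Thus $\lambda(w)=0$, and likewise $\lambda(w^{t_2})=0$. Lemma~\ref{norton} now requires
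$$f(123)+f(124)-f(134)-f(234)+f(345)-f(125)=0.$$
But the left-hand side is $0+1-0+1+1-0=3$.~\qed

\medskip\noindent
The module $X$ is a quotient of the permutation module on $T$, and $V/X$ is a quotient of $21+2\times126$. We have proved the following.

\begin{cor}\label{bound}
Every model has dimension at most $525+273=798$. If equality holds, its character is the one in Theorem~\ref{main1}.~\qed
\end{cor}

\section{Uniqueness}

The real span of $\cV$ is a Majorana representation of $G$, so $\cV$ is a model over $\Q$. This span has dimension $798$ by \cite{bi22}. By Corollary~\ref{bound}, $\cV$ has dimension $798$ and the stated character, and its real span is $\R\otimes\cV$. The $1$-component of $y$ with respect to $a_t$ is $(a_t,y)a_t$, and $(a_sa_t,y)=(a_s,a_ty)$. So the inner product is determined by the algebra product. It is rational on $\cV$, and extends to a non-degenerate associating form on $\F\otimes\cV$.

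The algebra $\F\otimes\cV$ is simple. Indeed, an ideal is invariant under each $\ad(a_t)$, and hence under the eigenspace projections and under $G$. If it is not perpendicular to some $a_t$, it contains $a_t$ and so contains all the axes. Otherwise it is perpendicular to $X+XX$, and is zero by Lemma~\ref{closed}.

\medskip\noindent
{\em Proof of Theorem~\ref{main1}.}~~By Lemmas~\ref{twin}, \ref{shape} and~\ref{pas}, $V'$ is a model. Let $\widehat V$ be the subalgebra of $V'\oplus(\F\otimes\cV)$ generated by the $525$ pairs of corresponding axes. It is again a model, so $\dim\widehat V\le798$. Its projection onto $\F\otimes\cV$ is therefore an isomorphism. The other projection makes $V'$ a non-zero quotient of the simple algebra $\F\otimes\cV$, with the axes matched. Hence $V'\cong\F\otimes\cV$.

Now let $b\in A$ be a Jordan axis. By Sakuma's theorem, it generates an algebra of type $2A$ or $2B$ with each $a_t$, and so it is fixed by $G$. Then $\sigma(b)$ is an automorphism of $V$ commuting with $G$. So $\sigma(b)a_t$ is an axis with involution $t$ (compare the treatment of twins in \cite{gmms}). By Lemma~\ref{twin} it equals $a_t$, which excludes type $2A$. Thus $a_tb=0$.

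Since $0$-eigenspaces are subalgebras, $a_tJ=0$ for all $t$. By (\ref{seress}), $(a_sa_t)J=0$, and so $V'J=0$ by Lemma~\ref{closed}. Therefore $V=V'+J$. The intersection $V'\cap J$ is an ideal of $V'$ annihilating $V'$, so it is zero.~\qed

\medskip\noindent
{\em Proof of Theorem~\ref{main2}.}~~Under (M1) the same proof applies, and only the first half of the proof of Lemma~\ref{pas} is needed. The isomorphism $V'\cong\R\otimes\cV$ is an isometry, because the product determines the form. So $V'$ inherits (M2) and (M8) from $V_M$.~\qed

\medskip\noindent
We end with some consequences. The last one covers $U_3(5){:}2$, the full automorphism group of the Hoffman--Singleton graph.

\begin{cor}
The following hold.
\begin{itemize}
\item[{\rm (i)}] The algebra $\cV$ has identity $\frac{16}{275}\sum_{t\in T}a_t$.
\item[{\rm (ii)}] The eigenvalues $1,0,\frac14,\frac1{32}$ of $a_t$ on $\cV$ have multiplicities $1,364,53,380$.
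\item[{\rm (iii)}] No group $G_1$ with $G<G_1\le\Aut(G)$ has an axial representation in characteristic zero.
\end{itemize}
\end{cor}

\pf The orthogonal projection $e$ of the identity of $V_M$ is an identity of $\R\otimes\cV$. It is $G$-invariant, so it is a multiple of $\sum a_t$. Now $(e,a_t)=1$. There are $20,120,120,144,120$ involutions $s$ with $st$ of order $2,3,4,5,6$, so Table~1 gives $\sum_s(a_s,a_t)=\frac{275}{16}$. This proves (i).

The character of $\cV$ takes the value $38$ at $t$, so $\frac1{32}$ has multiplicity $380$. Let $m$ be the multiplicity of $\frac14$. The trace of $\ad(e)$ is
$$798=\tfrac{16\cdot525}{275}\left(1+\tfrac m4+\tfrac{380}{32}\right),$$
whence $m=53$. This proves (ii).

In (iii), some Miyamoto involution lies outside $G$. The outer involutions form one class in $\Aut(G)$, and the subgroup $S_7$ of $G{:}2$ shows that each of them inverts an element of order $7$ in $G$. This gives two axes with $n=7$, contrary to Sakuma's theorem.~\qed

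\end{document}
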